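\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A short proof of the structure theorem for convex translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Currier, Solymosi and White proved that when translates of a strictly convex set of $O(n^{1/3})$ points have the largest possible order of incidences with $n$ points in the plane, many of the translation vectors lie in a small generalized arithmetic progression of bounded dimension. In this note, we give a short proof that needs no cell decomposition, incidence theorem or removal lemma. The required additive energy comes from applying Euler's formula to subgraphs of a cube of constant dimension.
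\end{abstract}

\maketitle

\section{Introduction}

Between $n$ points and $n$ translates of a strictly convex curve there are $\lesssim n^{4/3}$ incidences\footnote{We write $A\lesssim B$, or $B\gtrsim A$, if $A\le CB$ for a constant $C>0$. The constants in the conclusion and proof of a statement depend only on the constants in its hypotheses.} (see, e.g., \cite{SZE}). The parabola attains this bound. Translating the points $(a,a^2)$, $1\le a\le N$, by the vectors of an $N\times N^2$ integer grid gives $N^4$ incidences with a grid of $4N^3$ points.

This example uses only about $n^{1/3}$ points of the curve. Currier, Solymosi and White \cite{CSW} showed that in every extremal example with this feature, a positive proportion of the translation vectors lie in a grid-like set. Call a finite set \emph{strictly convex} if each of its points is a vertex of its convex hull.

\begin{theorem}[Currier--Solymosi--White]\label{MT}
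Suppose $\cP,\cS,\cT\subset\R^2$ satisfy $|\cP|=n$, $|\cS|\lesssim n^{1/3}$ and $|\cT|\lesssim n$, and that $\cS$ is strictly convex. If
\[ \#\{(s,t)\in\cS\times\cT \colon s+t\in\cP\}\gtrsim n^{4/3}, \]
then some generalized arithmetic progression of dimension $\lesssim 1$ and size $\lesssim n$ contains $\gtrsim n$ elements of $\cT$.
\end{theorem}

The theorem was motivated by the \emph{unit distance problem} of Erd\H{o}s \cite{ERD}. Spencer, Szemer\'edi and Trotter \cite{SST} showed that $n$ points in the plane span $\lesssim n^{4/3}$ unit distances, while the bound $n^{1+o(1)}$ conjectured by Erd\H{o}s was recently disproved (see \cite{ABG,SAW}).

The proof in \cite{CSW} establishes a cutting theorem for convex curves and uses it to divide the plane into cells. It finds many dense cells with the Szemer\'edi--Trotter theorem, and then finds self-intersecting paths of length three in these cells with the triangle removal lemma. For circles, Currier and Solymosi \cite{CS} gave a simpler argument, which is the simplest earlier one that we know. They obtain the cells from polynomial partitioning and B\'ezout's theorem, and they obtain the paths by counting copies of the non-planar graph $K_{3,3}$ in each dense cell. Both proofs end with the Balog--Szemer\'edi--Gowers and Freiman--Ruzsa theorems. A related result is the near-optimal bound of Cushman, Demeter and Wu \cite{CDW} on the three-fold additive energy of $\cS$. That bound loses a factor $|\cS|^{\varepsilon}$, whereas Theorem~\ref{MT} allows only constant losses.

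We prove Theorem~\ref{MT} without dividing the plane at all. We select $k\gtrsim n^{1/3}$ disjoint chords of $\cS$ and fix a large constant $m$. The subset sums of any $m$ chord vectors give a drawing of the $m$-dimensional cube. Summing Euler's inequality over the translates of this drawing produces a difference that occurs $\gtrsim n$ times in $\cT$. By convexity, the same difference arises from only $\lesssim k^{m-3}$ choices of chords. Thus $\cT$ has $\gtrsim k^3\gtrsim n$ such differences, and the two additive theorems finish the proof as before.

Several ideas here are borrowed. The use of chords between nearby points of $\cS$, the passage from crossings to differences in $\cT$, and the last step come from \cite{CSW}. Forcing a crossing with a non-planar graph of bounded size, and then correcting for overcounting, comes from \cite{CS}. Averaging Euler's inequality over subgraphs is the familiar way to prove the crossing lemma \cite{ACNS}, which was applied to incidences by Sz\'ekely \cite{SZE} and to sumsets by Ruzsa and Solymosi \cite{RS}. Telling sums apart by trapping them in disjoint gaps is in the spirit of the squeezing arguments of \cite{RSSS,HRR}. What appears to be new is the use of translates of a cube in place of cells.

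Taking $\cS=U$ and $\cT=\cP$ in Theorem~\ref{MT} recovers the application given in \cite{CSW}.

\begin{cor}\label{MC}
Suppose $\cP\subset\R^2$ has $n$ points and $U$ is a set of $\lesssim n^{1/3}$ unit vectors. If $p-q\in U$ for $\gtrsim n^{4/3}$ pairs $(p,q)\in\cP^2$, then some generalized arithmetic progression of dimension $\lesssim 1$ and size $\lesssim n$ contains $\gtrsim n$ points of $\cP$.
\end{cor}

In \cite{CS}, this structure is combined with a theorem of Chang to show that the hypotheses of Corollary~\ref{MC} cannot hold for large $n$.

\section{Preliminaries}

We use three classical results. The first is a consequence of Euler's formula. Two segments \emph{cross} if they share a point that is interior to both.

\begin{theorem}\label{euler}
Suppose a simple graph with $v$ vertices and $e$ edges is drawn in the plane with straight edges, its vertices being distinct points with no three collinear. Then at least $e-3v$ pairs of edges cross.
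\end{theorem}

Indeed, deleting one edge from each crossing pair leaves a planar graph, which has at most $3v$ edges.

The other two results can be found in \cite[Chapters 2 and 5]{TV}. For a finite subset $A$ of an abelian group, let $r_A(x)$ be the number of pairs $(a,a')\in A^2$ with $a'-a=x$. A \emph{generalized arithmetic progression} of dimension $D$ and size $N_1\cdots N_D$ is a set of the form $\{v_0+a_1v_1+\dots+a_Dv_D \colon a_i\in\mathbb{Z},\ 0\le a_i<N_i\}$.

\begin{theorem}[Balog--Szemer\'edi--Gowers \cite{BS,GOW}]\label{bsg}
If a finite subset $A$ of an abelian group satisfies $\sum_x r_A(x)^2\gtrsim |A|^3$, then it has a subset $A'$ with $|A'|\gtrsim|A|$ and $|A'-A'|\lesssim|A'|$.
\end{theorem}

\begin{theorem}[Freiman--Ruzsa \cite{FRE,RUZ}]\label{frei}
If a finite subset $A$ of a torsion-free abelian group satisfies $|A-A|\lesssim|A|$, then it lies in a generalized arithmetic progression of dimension $\lesssim 1$ and size $\lesssim|A|$.
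\end{theorem}

\section{Many translates of a convex pointset}

We start with a reduction. A finite set with distinct first coordinates is a \emph{convex chain} if the slopes between consecutive points strictly increase from left to right. Every subset of a convex chain is a convex chain. Rotate the plane so that the points of $\cS$ have distinct first coordinates. Either the lower or the upper boundary of the convex hull of $\cS$ accounts for at least half of the pairs counted in Theorem~\ref{MT}. Keeping only that part of $\cS$, and reflecting the plane if necessary, we may assume that $\cS$ is a convex chain.

Convexity enters only through the next lemma, whose short proof is in Section~\ref{chordsec}.

\begin{lemma}\label{chords}
Let $s_1,s_1',\dots,s_k,s_k'$ be distinct points of a convex chain, listed from left to right. Let $\sigma_i$ be the closed segment from $s_i$ to $s_i'$, and let $d_i=s_i'-s_i$. Then the vectors $d_i$ are distinct, and each $x\in\R^2$ lies in
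\[ \sigma_i-\sigma_j=\{p-q \colon p\in\sigma_i,\ q\in\sigma_j\} \]
for at most one ordered pair $(i,j)$ with $i\ne j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{MT}]
Since $|\cS||\cT|\gtrsim n^{4/3}$, we have $|\cT|\gtrsim n$. We may assume that $n$ is large, as otherwise a single element of $\cT$ is the required progression. Our first task is to choose the chords.

\begin{quote}
\begin{claim}\label{chordclaim}
There are a constant $\delta>0$ and distinct points $s_1,s_1',\dots,s_k,s_k'$ of $\cS$, listed from left to right, such that $k\gtrsim n^{1/3}$ and each set
\[ \cT_i=\{t\in\cT \colon t+s_i\in\cP \text{ and } t+s_i'\in\cP\} \]
has at least $\delta n$ elements.
\end{claim}

\begin{proof}
For $s\in\cS$, let $\cT(s)=\{t\in\cT \colon t+s\in\cP\}$. These $\lesssim n^{1/3}$ sets have at most $n$ elements each, and their sizes sum to $\gtrsim n^{4/3}$. Hence, for a small constant $\varepsilon>0$, there are $\gtrsim n^{1/3}$ points $s$ with $|\cT(s)|\ge\varepsilon n$.

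Fix a constant integer $L$ with $L\varepsilon n\ge|\cT|+n$. Group these points from left to right into blocks of size $L$, discarding the remainder. In each block, inclusion--exclusion gives
\[ |\cT|\ge L\varepsilon n-\sum_{\{s,s'\}}|\cT(s)\cap\cT(s')|, \]
where the sum is over pairs of distinct points of the block. The sum is therefore at least $n$, and one of its terms is at least $n/L^2$. Take one such pair from each block, and put $\delta=1/L^2$.
\end{proof}
\end{quote}

Define $\sigma_i$ and $d_i$ as in Lemma~\ref{chords}, and let $m=\lceil 8/\delta\rceil$. As $m$ is a constant and $n$ is large, we have $k\ge m$. Call a vector $x$ \emph{popular} if $r_\cT(x)\ge n/(m^22^m)$. The main step is that any $m$ of the chords produce a popular vector.

\begin{quote}
\begin{claim}\label{cubeclaim}
For each $m$-element set $I\subset\{1,\dots,k\}$, there are distinct $i,j,\ell\in I$ and a popular vector $x\in\sigma_i-\sigma_j$ such that
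\begin{equation}\label{form}
x=s_i-s_j+\sum_{a\in I}c_ad_a,\qquad c_a\in\{-1,0,1\},\quad c_\ell\ne0.
\end{equation}
\end{claim}

\begin{proof}
Let $Q$ be the cube graph on the subsets of $I$. For $A\subset I$ and $i\in I\setminus A$, it has an edge $(A,i)$ joining $A$ to $A\cup\{i\}$. Thus $Q$ has $2^m$ vertices and $m2^{m-1}$ edges. Draw $Q$ with straight edges by placing $A$ at the point $d_A=\sum_{a\in A}d_a$, as in Figure~\ref{cubefig}.

This drawing may be degenerate, so we count crossings in a nearby one. No three points of $\{0,1\}^m$ are collinear, so a generic perturbation of the vectors $d_a$ gives a drawing whose vertices are distinct, with no three collinear. Fix such a perturbation, small enough that disjoint segments remain disjoint. Call two edges of $Q$ a \emph{crossing pair} if they cross in the perturbed drawing. This is the only use of the perturbation, and $d_a,d_A$ keep their original meanings. Every crossing pair $(A,i),(B,j)$ has the following properties.
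\begin{itemize}
\item[(i)] The two segments meet in the original drawing.
\item[(ii)] We have $i\ne j$, since crossing edges are not parallel.
\item[(iii)] Some $\ell\notin\{i,j\}$ lies in exactly one of $A$ and $B$. Otherwise $A\cup B$ would be an endpoint of both edges, and they could not cross.
\end{itemize}

For $z\in\R^2$, let $Q_z$ consist of the vertices $A$ with $z+d_A\in\cP$ and the edges $(A,i)$ with $z+d_A-s_i\in\cT_i$. By the definition of $\cT_i$, both endpoints of such an edge belong to $Q_z$, so $Q_z$ is a subgraph of $Q$. Each vertex of $Q$ lies in $Q_z$ for exactly $n$ values of $z$, and each edge for at least $\delta n$ values. By Theorem~\ref{euler}, the number of crossing pairs in $Q_z$, summed over the finitely many $z$ with $Q_z$ nonempty, is at least
\[ \sum_z\big(|E(Q_z)|-3|V(Q_z)|\big)\ge m2^{m-1}\delta n-3\cdot2^mn\ge2^mn. \]
Since $Q$ has fewer than $m^24^m$ pairs of edges, some crossing pair $(A,i),(B,j)$ lies in $Q_z$ for at least $n/(m^22^m)$ values of $z$. Each of these values gives a different pair of elements
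\[ t=z+d_A-s_i,\qquad t'=z+d_B-s_j \]
of $\cT$, always with the same difference
\[ x=t'-t=s_i-s_j+d_B-d_A. \]
Hence $x$ is popular, and it has the form \eqref{form} by (ii) and (iii). Finally, translating the two segments in (i) by $z$ gives $t+\sigma_i$ and $t'+\sigma_j$. These segments meet, so $x\in\sigma_i-\sigma_j$.
\end{proof}
\end{quote}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1]
\coordinate (O) at (0,0);
\coordinate (I) at (4,0);
\coordinate (J) at (1,2.2);
\coordinate (L) at (1.6,0.8);
\coordinate (IJ) at (5,2.2);
\coordinate (IL) at (5.6,0.8);
\coordinate (JL) at (2.6,3);
\coordinate (IJL) at (6.6,3);
\draw[gray] (O)--(I)--(IJ)--(J)--cycle;
\draw[gray] (L)--(IL)--(IJL)--(JL)--cycle;
\draw[gray] (O)--(L) (I)--(IL) (J)--(JL) (IJ)--(IJL);
\draw[very thick] (L)--(IL) (I)--(IJ);
\foreach \v in {O,I,J,L,IJ,IL,JL,IJL} \filldraw (\v) circle (2pt);
\node[below left] at (O) {$0$};
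\node[below right] at (I) {$d_i$};
\node[above left] at (J) {$d_j$};
\node[above left] at (L) {$d_\ell$};
\end{tikzpicture}
\end{center}
\caption{Part of $Q$, with the crossing pair $(\{\ell\},i)$, $(\{i\},j)$ in bold.}
\label{cubefig}
\end{figure}

\begin{quote}
\begin{claim}\label{countclaim}
There are $\gtrsim n$ popular vectors.
\end{claim}

\begin{proof}
We bound the number of sets $I$ that can yield a given $x$ in Claim~\ref{cubeclaim}. By Lemma~\ref{chords}, $x$ determines $i$ and $j$. There are at most $k^{m-3}$ choices for $I\setminus\{i,j,\ell\}$, and at most $3^m$ choices for the coefficients in \eqref{form}, including the value of $c_\ell$. As $c_\ell\neq0$, equation \eqref{form} then determines $d_\ell$, and hence $\ell$. So $x$ arises from at most $3^mk^{m-3}$ sets $I$, and the number of popular vectors is at least
\[ \frac{1}{3^mk^{m-3}}\binom{k}{m}\ge\frac{k^3}{(3m)^m}\gtrsim n. \qedhere \]
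\end{proof}
\end{quote}

By Claim~\ref{countclaim}, we have $\sum_x r_\cT(x)^2\gtrsim n^3\gtrsim|\cT|^3$. Theorem~\ref{bsg} gives $\cT'\subset\cT$ with $|\cT'|\gtrsim n$ and $|\cT'-\cT'|\lesssim|\cT'|$. Theorem~\ref{frei} places $\cT'$ in a generalized arithmetic progression of dimension $\lesssim1$ and size $\lesssim n$.
\end{proof}

\section{Chord lemma for convex chains}\label{chordsec}

Lemma~\ref{chords} is the polygonal form of the standard fact that two points on the graph of a strictly convex function are determined by their nonzero difference. The usual proof applies.

\begin{proof}[Proof of Lemma~\ref{chords}]
Joining the $2k$ points in order gives the graph of a piecewise linear function $f$ whose slope strictly increases at each interior vertex. In particular, the vectors $d_i$ have distinct slopes.

Write $x=(h,y)$. Vectors in $\sigma_i-\sigma_j$ have positive first coordinate if $i>j$, and negative first coordinate if $i<j$. By symmetry we may assume $h>0$ and consider only pairs with $i>j$. Put $g(u)=f(u+h)-f(u)$. If $x\in\sigma_i-\sigma_j$, then there is a number $u$ with
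\[ (u,f(u))\in\sigma_j,\qquad (u+h,f(u+h))\in\sigma_i,\qquad g(u)=y. \]
The segments are disjoint, so $u$ determines $(i,j)$. Two different pairs would therefore give numbers $u<u'$ with $g(u)=g(u')$. Let $(i,j)$ be the pair belonging to $u$. Since $f$ is convex, $g$ is nondecreasing on $[u,u']$. Moreover, the interior vertex $s_i$ has first coordinate in $(u,u+h]$, so the slope of $f$ just to the right of $u+h$ exceeds its slope just to the right of $u$. Thus $g$ is strictly increasing just to the right of $u$, and $g(u')>g(u)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACNS} M. Ajtai, V. Chv\'atal, M. Newborn and E. Szemer\'edi, \emph{Crossing-free subgraphs}, in Theory and Practice of Combinatorics, North-Holland, 1982, 9--12.

\bibitem{ABG} N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin, A. Shankar, J. Tsimerman, V. Wang and M. M. Wood, \emph{Remarks on the disproof of the unit distance conjecture}, arXiv:2605.20695 (2026).

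\bibitem{BS} A. Balog and E. Szemer\'edi, \emph{A statistical theorem of set addition}, Combinatorica \textbf{14} (1994), 263--268.

\bibitem{CS} G. Currier and J. Solymosi, \emph{Many unit distances requires many directions}, arXiv:2504.04208 (2025).

\bibitem{CSW} G. Currier, J. Solymosi and E. P. White, \emph{Additive structure in convex translates}, arXiv:2302.13949 (2023).

\bibitem{CDW} A. Cushman, C. Demeter and S. Wu, \emph{Near optimal three-fold additive energy bound for points on convex curves}, arXiv:2608.12316 (2026).

\bibitem{ERD} P. Erd\H{o}s, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly \textbf{53} (1946), 248--250.

\bibitem{FRE} G. A. Freiman, \emph{Foundations of a Structural Theory of Set Addition}, Transl. Math. Monogr. 37, Amer. Math. Soc., 1973.

\bibitem{GOW} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. \textbf{8} (1998), 529--551.

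\bibitem{HRR} B. Hanson, O. Roche-Newton and M. Rudnev, \emph{Higher convexity and iterated sum sets}, Combinatorica \textbf{42} (2022), 71--85.

\bibitem{RUZ} I. Z. Ruzsa, \emph{Generalized arithmetical progressions and sumsets}, Acta Math. Hungar. \textbf{65} (1994), 379--388.

\bibitem{RSSS} I. Z. Ruzsa, G. Shakan, J. Solymosi and E. Szemer\'edi, \emph{On distinct consecutive differences}, in Combinatorial and Additive Number Theory IV, Springer, 2021.

\bibitem{RS} I. Z. Ruzsa and J. Solymosi, \emph{Sumsets of semiconvex sets}, arXiv:2008.08021 (2020).

\bibitem{SAW} W. Sawin, \emph{An explicit lower bound for the unit distance problem}, arXiv:2605.20579 (2026).

\bibitem{SST} J. Spencer, E. Szemer\'edi and W. T. Trotter, \emph{Unit distances in the Euclidean plane}, in Graph Theory and Combinatorics, Academic Press, 1984, 293--303.

\bibitem{SZE} L. A. Sz\'ekely, \emph{Crossing numbers and hard Erd\H{o}s problems in discrete geometry}, Combin. Probab. Comput. \textbf{6} (1997), 353--358.

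\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
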